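\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Gaps in the Curvature Blow-Up Rate of the Level Set Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near any singular point of a mean-convex level set flow, with no restriction on the tangent cylinder, the arrival time is $C^2$ if and only if it satisfies the \L ojasiewicz inequality with exponent $\frac12$. In fact there are only three possibilities: the arrival time is $C^2$; or the singular set is a Morse--Bott manifold of saddle points and the maximal curvature a time $t$ later is asymptotic to $\sqrt{|\log t|/(2t)}$; or the inequality fails for every exponent below $\frac23$. At a local maximum point, $\frac23$ improves to $\frac34$.
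\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma_0\subset\R^n$ be a closed, connected, smoothly embedded hypersurface with positive mean curvature, enclosing the domain $\Omega$. Its mean curvature flow is continued through singularities by the level sets of the \textbf{arrival time} $u$, the viscosity solution of
\begin{equation}\label{eq}
-\left(\mathrm I-\frac{\nabla u}{|\nabla u|}\otimes\frac{\nabla u}{|\nabla u|}\right)\cdot\nabla^2u=1
\end{equation}
in $\Omega$ that vanishes on $\Sigma_0$ (cf. \cite{ES}, \cite{CGG}). At a regular point the level set has mean curvature $H=|\nabla u|^{-1}$.

By \cite{W1}, \cite{W2} and \cite{HK}, the tangent flow at a singular point $p$ is the self-shrinking of a rotation of
\[
\cC_k=S^m_{\sqrt{2m}}\times\R^k,\qquad m=n-k-1,\quad 0\le k\le n-2.
\]
We then write $p\in\cS_k$ and denote the $k$-dimensional axis by $Z_p$. The whole singular set is $\cS$. Colding and Minicozzi \cite{CM2} proved that $u$ is $C^{1,1}$ and everywhere twice differentiable, that $\cS$ is its critical set, and that
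\begin{equation}\label{hess}
\nabla^2u(p)=-\tfrac1m\,\Pi_{Z_p^\perp}\qquad(p\in\cS_k),
\end{equation}
where $\Pi_V$ is the orthogonal projection onto $V$. They characterized the $C^2$ arrival times in \cite{CM3}, and showed in \cite{CM4} that these satisfy the \textbf{\L ojasiewicz inequality}
\begin{equation}\label{loj}
|u-u(p)|^\theta\le C|\nabla u|
\end{equation}
near $p$ with $\theta=\frac12$. In terms of the flow, \eqref{loj} says that $H\le C|t-u(p)|^{-\theta}$ on both sides of the singular time.

Guo \cite[Theorem 1.4]{G} proved a local converse under the hypothesis $\cS=\cS_0\cup\cS_1$: the inequality holds near $p$ with $\theta=\frac12$ exactly when $u$ is $C^2$ near $p$. The case $k=1$ has since been described completely by Fang, Han and Wang \cite[Theorem 1.1]{FHW}. Such a point lies on an analytic singular arc; or it is a nondegenerate neckpinch, and \eqref{loj} holds with $\theta=\frac12$ up to a logarithmic factor; or its best exponent is $1-\frac1j$ for an integer $j\ge3$. For $k\ge2$ they obtain directional estimates.

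In this paper we treat every $k$. Two new difficulties arise when $k\ge2$: a singularity may be degenerate in only some of the axial directions, and singularities with a smaller axis may accumulate at it. We also determine how far the inequality with $\theta=\frac12$ can be weakened. To this end put
\[
\Lambda(p)=\limsup_{x\to p,\ u(x)\ne u(p)}\ \frac{|u(x)-u(p)|}{|\nabla u(x)|^2\,\bigl|\log|u(x)-u(p)|\bigr|}\ \in[0,\infty].
\]

\begin{thm}\label{A}
Let $p\in\cS_k$, where $0\le k\le n-2$. The following are equivalent.
\begin{enumerate}
\item $u$ is $C^2$ near $p$.
\item Near $p$, $\cS$ is a $C^1$ embedded $k$-manifold.
\item \eqref{loj} holds near $p$ with $\theta=\frac12$.
\item $\Lambda(p)<\frac12$.
\item $p$ is a local maximum point and \eqref{loj} holds near $p$ for some $\theta<\frac34$.
\end{enumerate}
\end{thm}

The Hessian \eqref{hess} vanishes on the whole axis, so it does not tell which directions are really degenerate. We use the following substitute for its kernel.

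\begin{defn}\label{null}
The \textbf{null space} of $p\in\cS_k$ is
\[
N_p=\{e\in\R^n:\partial_eu(x)=O(|x-p|^{3/2})\}\subset Z_p.
\]
We call $p$ a \textbf{Morse--Bott point} if, near $p$, the set $\cS_k$ is a $C^1$ embedded manifold of dimension $\dim N_p$.
\end{defn}

\begin{thm}\label{B}
For every singular point $p$ the following are equivalent.
\begin{enumerate}
\item \eqref{loj} holds near $p$ for some $\theta<\frac23$.
\item $\Lambda(p)<\infty$.
\item $p$ is a Morse--Bott point.
\end{enumerate}
Moreover, $\Lambda(p)\in\{0,\frac12,\infty\}$. If $\Lambda(p)=\frac12$, then for every small $\delta>0$,
\begin{equation}\label{rate}
\max_{\bar B_\delta(p)\cap\{u=u(p)+t\}}H=(1+o(1))\sqrt{\frac{|\log t|}{2t}}\qquad\text{as }t\searrow0.
\end{equation}
\end{thm}

This is a counterpart of the fact that an analytic function with \L ojasiewicz exponent $\frac12$ is Morse--Bott (cf. \cite{F}). There is also a gap for the classical type I condition, which only concerns earlier times.

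\begin{thm}\label{C}
For $p\in\cS_k$ the following are equivalent.
\begin{enumerate}
\item \eqref{loj} holds on $\{u<u(p)\}$ near $p$ for some $\theta<\frac23$.
\item $\limsup\,(u(p)-u(x))|\nabla u(x)|^{-2}=\frac m2$ as $x\to p$ in $\{u<u(p)\}$.
\item For every small $z\in Z_p$ there is $y\perp Z_p$ with $|y|\le|z|$ and $u(p+y+z)\ge u(p)$.
\end{enumerate}
\end{thm}

In particular, a mean-convex flow with $H\le C(T-t)^{-\theta}$ up to its first singular time $T$, for some $\theta<\frac23$, is of type I. For $k=1$ the thresholds $\frac23$ and $\frac34$ can be read off from \cite[Theorem 1.1]{FHW}, which also gives the upper bound in \eqref{rate} with an unspecified constant.

\begin{rem}
The number $\frac12$ in Theorem \ref{A}(4) is optimal, since $\Lambda=\frac12$ at every nondegenerate neckpinch.\footnote{These occur, for example, for generic mean-convex tori in $\R^3$ (cf. \cite{Sz}).} So is $\frac34$: the quartic peanut of Angenent and Vel\'azquez \cite{AV} shrinks to a single cylindrical point at the rate $(T-t)^{-3/4}$, and it is mean-convex shortly before extinction (cf. \cite{CHHW}). The exponent $\frac23$ is that of the cubic neckpinch in \cite{AV}; see also \cite[Theorem 1.1(iii)]{FHW}. That example is mean-convex near its singularity, but we do not construct a globally mean-convex one. We also leave open the conjecture in \cite{CM4} that \eqref{loj} always holds for some $\theta<1$.
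\end{rem}

The proofs rest on the linear equation satisfied by $\nabla u$. In Section \ref{s2} we prove a maximum principle for it that holds across the singular set. In Section \ref{s3} this leads to an expansion of $u$ and $\nabla u$ in a full neighborhood of a cylindrical point. In Section \ref{s4} we combine the expansion with the gradient flow of $u$ and a degree argument to prove Theorems \ref{C}, \ref{B} and \ref{A}, in this order.

\section{Jacobi Fields of the Arrival Time}\label{s2}

The aim of this section is Lemma \ref{growth}, which describes solutions of the linearization of \eqref{eq} near a cylindrical point.

When $k=0$ all the statements listed in Theorems \ref{A}, \ref{B} and \ref{C} are true, with $\Lambda=0$, by \eqref{hess} and \cite[Section 2.1]{G}. So from now on $0\in\cS_k$ with $k\ge1$, $u(0)=0$ and $Z_0=\{0\}\times\R^k$. We write $x=(y,z)\in\R^{m+1}\times\R^k$ and
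\[
U(x)=-\frac{|y|^2}{2m},\qquad u_{q,r}(x)=r^{-2}\bigl(u(q+rx)-u(q)\bigr).
\]
We restrict $u$ to a ball $\cB=\bar B_{2\varrho}\subset\Omega$ and let $K$ be the Lipschitz constant of $\nabla u$ there.

\subsection{Blow-Up Sequences}

A \emph{blow-up sequence} has the form $w_i(x)=s_i^{-2}(u(a_i+s_ix)-c_i)$ with $a_i\to0$ and $s_i\searrow0$. If $w_i(0)$ and $\nabla w_i(0)$ are bounded, it subconverges in $C^1_{loc}(\R^n)$ to a viscosity solution $v$ of \eqref{eq}. We quote two results. The first is from \cite{W1}, \cite{W2} and \cite{HK}.

\begin{thm}\label{convex}
The sets $\{v\ge t\}$ are convex, and their boundaries form a smooth mean curvature flow until they become extinct.
\end{thm}

Say that $(a,c)\in\R^n\times\R$ has a \emph{$\delta$-neck at scale $s$} if $s^{-1}(\{u=c-s^2\}-a)$ is, in $B_{1/\delta}$, a normal graph of $C^{[1/\delta]}$ norm less than $\delta$ over a rotation of $\cC_k$. The next theorem goes back to \cite{CM1}; this form is \cite[Theorem 1.12]{BL}.

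\begin{thm}\label{neck}
For every $\epsilon>0$ there is $\delta\in(0,\epsilon)$ such that if $(a,c)$ has $\delta$-necks at two scales, then it has $\epsilon$-necks at all scales between them, with one and the same rotation.
\end{thm}

\begin{rem}\label{interior}
Suppose that a rescaling $w$ of $u$ satisfies $|w-U|\le\eta$ on $B_{|y|/2}(x)$, with $\eta/|y|^2$ small. By the $C^{1,1}$ bound, its level sets near $x$ form a graphical mean curvature flow over those of $U$. Interior parabolic estimates then give $|\nabla^j(w-U)(x)|\le C_j\eta|y|^{-j}$. Likewise $|\nabla^jf(x)|\le C_j|y|^{-j}\sup_{B_{|y|/2}(x)}|f|$ for solutions $f$ of the linearized equation. In particular, convergence to $U$ is smooth off the axis.
\end{rem}

\begin{lem}\label{uniform}
If $q_i\in\cS_k$, $q_i\to0$ and $r_i\to0$, then $u_{q_i,r_i}\to U$ in $C^1_{loc}$.
\end{lem}

\begin{proof}
Given $\epsilon$, take $\delta$ from Theorem \ref{neck}. Fix a scale $s_0$ at which $(0,0)$ has a $\frac\delta2$-neck over $\cC_k$ itself. For large $i$, $(q_i,u(q_i))$ has a $\delta$-neck at scale $s_0$ and at all sufficiently small scales. Hence it has $\epsilon$-necks at all scales below $s_0$, with an axis $C\epsilon$-close to $Z_0$. As $\epsilon$ is arbitrary, every limit of $u_{q_i,r_i}$ equals $t$ on $\sqrt{-t}\,\cC_k$ for all $t<0$.
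\end{proof}

\subsection{Maximum Principle}

On the regular set let $P=\mathrm I-|\nabla u|^{-2}\nabla u\otimes\nabla u$. The linearization of \eqref{eq} is
\begin{equation}\label{L}
\cL f=P\cdot\nabla^2f-2|\nabla u|^{-2}\,\nabla^2u(\nabla u,P\nabla f).
\end{equation}
Note that $\cL u=-1$ and $\cL(\Phi(f))=\Phi'\cL f+\Phi''|P\nabla f|^2$. A \emph{Jacobi field} is a function that is differentiable everywhere, and smooth with $\cL f=0$ on the regular set. The symmetries of \eqref{eq} and the twice differentiability of $u$ give the Jacobi fields
\[
1,\qquad\partial_eu,\qquad\psi_q=(x-q)\cdot\nabla u-2(u-u(q)).
\]

\begin{prop}\label{mp}
There is $C=C(n,K)$ such that for every Jacobi field $f$, $a\in\cB$ and $s>0$,
\[
|f(a)|\le C\sup\bigl\{e^{-|x-a|/s}|f(x)|:\ u(x)=u(a)-s^2\text{ or }x\in\partial\cB\bigr\}.
\]
\end{prop}

\begin{proof}
Rescale so that $a=0$, $u(a)=0$ and $s=1$. Put $V=|\nabla u|$. Since $\cL\nabla u=0$ and $\tr(P\nabla^2u\,P)=-1$,
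\[
\cL V=\frac{|P\nabla^2u\,P|^2}{V}\ge\frac1{nV}.
\]
Using $(1+V)^{-2}\ge1-2V$, we get
\[
\cL\frac1{1+V}\le-\frac1{nV}+\frac2n+2K^2,\qquad\cL\sqrt{1+|x|^2}\le n+\frac{2K}V.
\]
Hence $g=\sqrt{1+|x|^2}+2nK/(1+V)$ satisfies $\cL g+|\nabla g|^2<C_1$ for some $C_1=C_1(n,K)$. Therefore $\Phi=\exp(g+C_1(u+1))$ satisfies $\cL\Phi<0$.

Let $\lambda>0$. Then $\pm f-\lambda\Phi$ has no local maximum at a regular point. Nor has it one at a singular point $q$. Indeed, for a unit vector $e\perp Z_q$, \eqref{hess} gives $V(q+te)=c|t|+o(t)$ with $c>0$. Along this line $\pm f-\lambda\Phi$ therefore equals $c_0+c_1t+c_2|t|+o(t)$ with $c_2>0$.

So the maximum of $\pm f-\lambda\Phi$ over $\cB\cap\{u\ge-1\}$ is attained on the boundary of that set, where $\Phi\ge e^{|x|}$. If $\lambda$ exceeds the supremum in the statement, we obtain $|f(0)|\le\lambda\Phi(0)\le C\lambda$.
\end{proof}

\subsection{Limits of Jacobi Fields}

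For the function $U$, with $\rho=|y|$, the operator \eqref{L} is $\cL_0=\Delta_z+\rho^{-2}\Delta_{S^m}+m\rho^{-1}\partial_\rho$. Suppose that $\cL_0F=0$ off the axis and $|F|\le C(1+|x|)^3$. Write the coefficient in $F$ of a spherical harmonic of degree $j$ as $\rho^{\mu_j}h(z,t)$, where $\mu_j=j(j+m-1)/m$ and $t=U$. Then $h$ solves the heat equation for $t<0$. By the Liouville theorem it is a polynomial of parabolic degree at most $3-\mu_j$.

Thus $F$ is a finite sum of homogeneous solutions, each continuous on $\R^n$. Those of degree less than $2+\min\{1,\frac2m\}$ are the constants, the linear functions, and the quadratic solutions
\begin{equation}\label{quad}
\tfrac12Q(z,z)+(\tr Q)\,U+y\cdot Tz,
\end{equation}
with $Q$ symmetric and $T$ linear. Observe that \eqref{quad} vanishes if it is independent of $z$.

\begin{lem}\label{compact}
Let $w_i\to U$ be a blow-up sequence and let $f_i$ be Jacobi fields of $w_i$ with $|f_i|\le C(1+|x|)^3$. Then a subsequence of $f_i$ converges to a solution $F$ as above, smoothly off the axis and locally uniformly on all of $\R^n$.
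\end{lem}

\begin{proof}
Convergence off the axis follows from Remark \ref{interior}. Let $a_i\to a\in Z_0$ and fix $s>0$. Apply Proposition \ref{mp} to $f_i-F(a)$ at $a_i$. The exponential weight makes distant points negligible, so
\[
\limsup_i|f_i(a_i)-F(a)|\le C\sup_{\{U=-s^2\}}e^{-|x-a|/s}|F(x)-F(a)|.
\]
The right side tends to $0$ with $s$, because $F$ is continuous and of polynomial growth.
\end{proof}

Let either $d=1$ and $\alpha\in(0,1)$, or $d=2$ and $\alpha=\frac1n$. Define
\[
\|f\|_{q,r}=\sup_{R>0}\ a(R)\min\Bigl\{\frac Rr,\frac rR\Bigr\}^{\alpha},\qquad a(R)=R^{-d}\sup_{B_R(q)\cap\cB}|f|,
\]
so that
\begin{equation}\label{weight}
r^{-d}|f(q+rx)|\le\|f\|_{q,r}\max\{|x|^{d-\alpha},|x|^{d+\alpha}\}.
\end{equation}
The next lemma plays the role of the usual three-annulus lemma.

\begin{lem}\label{growth}
Let $q_i\in\cS_k$, $q_i\to0$ and $r_i\to0$. Let $f_i$ be Jacobi fields with $|f_i|\le C|x-q_i|^d$, and let $\lambda_i>0$ satisfy $\|f_i\|_{q_i,r_i}\le C\lambda_i$. Then $\lambda_i^{-1}r_i^{-d}f_i(q_i+r_ix)$ subconverges, as in Lemma \ref{compact}, to a solution $F$ that is homogeneous of degree $d$. If $\lambda_i=\|f_i\|_{q_i,r_i}$ and $\lambda_ir_i^{-\alpha}\to\infty$, then $F\ne0$.
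\end{lem}

\begin{proof}
The convergence follows from Lemmas \ref{uniform} and \ref{compact}, and \eqref{weight} excludes every degree other than $d$.

For the last claim, note that $a_i$ is continuous and uniformly bounded. So the supremum defining $\lambda_i$ is attained at some $R_i$, and $\lambda_i\le C(r_i/R_i)^\alpha$ shows that $R_i\to0$. The maximality of $R_i$ gives $\|f_i\|_{q_i,R_i}=a_i(R_i)$. Applying the first claim at the scales $R_i$ yields a nonzero homogeneous limit, whence $a_i(2^{\pm1}R_i)/a_i(R_i)\to1$. If $R_i/r_i\notin(\frac12,2)$, then halving or doubling $R_i$ would gain a factor close to $2^\alpha$, contradicting maximality. So $R_i/r_i\in(\frac12,2)$ for large $i$. Since $a_i(R_i)\ge\lambda_i$, we get $\sup_{B_2}|F|\ge2^{-d}$.
\end{proof}

\section{Expansion at Cylindrical Points}\label{s3}

For $q\in\cS_k$ let $E_q=Z_q\cap N_q^\perp$ and $\ell(q)=\dim E_q$. Put
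\[
\cS'=\{q\in\cS_k:\ell(q)=\ell(0)\}.
\]
This section is devoted to the following theorem.

\begin{thm}\label{exp}
\begin{enumerate}
\item If $e\in N_0$, then $\partial_eu=O(|x|^{1+\alpha})$ for every $\alpha<1$.
\item We have $\ell(q)\ge\ell(0)$ for $q\in\cS_k$ near $0$, and $N_q\to N_0$ as $q\to0$ in $\cS'$.
\item Let $q\in\cS'$ and $x=y+z$ with $y\perp Z_q$, $z\in Z_q$. Put $\tau=-2\log|x|$. As $(q,x)\to(0,0)$,
\begin{align}
\Pi_{Z_q}\nabla u(q+x)&=\tau^{-1}\bigl(\Pi_{E_q}z+o(|x|)\bigr),\label{grad}\\
u(q+x)-u(q)&=-(1+o(1))\frac{|y|^2}{2m}+\frac{|\Pi_{E_q}z|^2+o(|z|^2)}{2\tau},\label{val}\\
\dist(x,N_q)&=o(|x|)\quad\text{if }q+x\in\cS.\label{tan}
\end{align}
\end{enumerate}
\end{thm}

In the graphical region before the singular time, this corresponds to the normal form of Sun and Xue \cite{SX} (see also \cite[Theorem 1.4]{SWX}), whose rank is $\ell(0)$. The Riccati equation below is likewise familiar from the analysis of the neutral modes (cf. \cite{SX}, \cite{BL}). We give a derivation because we need estimates that are uniform in $q$ and valid up to the axis, on both sides of the singular time.

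Throughout the section $r=e^{-\tau/2}$, and $o(1)$ refers to the limit $(q,\tau)\to(0,\infty)$ with $q\in\cS_k$. Fix $\alpha\in(\frac12,1)$. The norm of $\partial_eu$ is taken with $d=1$ and this $\alpha$, and that of $\psi_q$ with $d=2$. Everything we prove holds equally with a nearby point of $\cS_k$ in place of $0$.

\subsection{Averaged Hessian}

Let $M_\sigma=e^{\sigma/2}(\{u=u(q)-e^{-\sigma}\}\cap B_\varrho(q)-q)$ be the rescaled flow at $q$, with outward unit normal $\nu$. Let $G=e^{-|x|^2/4}$, and let $\mu$ be the probability measure on $\cC_k$ with density proportional to $G$. Fix $\zeta\in C_c^\infty(0,1)$ with integral one, and define a matrix $J=J_q(\tau)$ by
\[
Je=-c_0\int\zeta(\sigma-\tau)\int_{M_\sigma}(\nu\cdot e)\,x\,G\;d\mathcal H^{n-1}d\sigma,\qquad c_0^{-1}=\sqrt{2m}\int_{\cC_k}G.
\]
With $w=u_{q,r}$, the coarea formula gives
\begin{equation}\label{vol}
Je=\int_{|x|<\varrho/r}\partial_ew\;x\;\Psi(w,|x|)\,dx,
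\end{equation}
where $\Psi(t,s)=c_0\,\zeta(-\log(-t))\,(-t)^{-1-n/2}e^{s^2/(4t)}$ for $t<0$ and $\Psi=0$ otherwise. Note that $|\Psi|\le Ce^{-s^2/4}$.

The matrix $J$ is smooth in $\tau$ and continuous in $q$. It is symmetric, because $(x_j\partial_iw-x_i\partial_jw)\Psi$ is the derivative of a function of $(w,|x|)$ along a rotation.

Suppose that $\partial_ew/\lambda\to b\cdot x$ along a sequence as in Lemma \ref{growth}. Since $|\nabla U|=\sqrt{2/m}$ on $\cC_k$, dominated convergence in \eqref{vol} gives
\begin{equation}\label{moment}
\frac{Je}\lambda\to\frac12\int(b\cdot x)\,x\,d\mu=Db,\qquad D=\frac m{m+1}\Pi_{Z_0^\perp}+\Pi_{Z_0}.
\end{equation}
As $D$ is invertible, the last claim of Lemma \ref{growth} shows, by contradiction, that
\begin{equation}\label{control}
\|\partial_eu\|_{q,r}\le C(|Je|+r^\alpha)\qquad(|e|=1)
\end{equation}
for $q$ near $0$ and $\tau$ large.

By \eqref{moment} we also have $J=-\frac1{m+1}\Pi_{Z_0^\perp}+o(1)$. Let $\lambda_1\ge\dots\ge\lambda_k$ be the eigenvalues of $J$ close to zero, and let $Z(\tau)$ be the sum of their eigenspaces. Using the operator norm, put
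\[
Q=J\,\Pi_{Z(\tau)},\qquad\epsilon=|Q|+r^{1/(2n)}.
\]

\begin{lem}\label{shape}
Take a sequence $(q,\tau)\to(0,\infty)$. Apply rotations tending to the identity so that $Z(\tau)=Z_0$, and assume that $Q/\epsilon\to\hat Q$. Then $h=(w-U)/\epsilon$ satisfies $|h|\le C(1+|x|)^3$ for $|x|<\varrho/r$, and converges smoothly off the axis to
\[
\hat h=\tfrac12\hat Q(z,z)+(\tr\hat Q)\,U.
\]
\end{lem}

\begin{proof}
By \eqref{control}, \eqref{weight}, Lemma \ref{growth} and \eqref{moment},
\begin{equation}\label{hz}
|\nabla_zh|\le C(1+|x|)^2,\qquad\nabla_zh\to\hat Qz\quad\text{smoothly off the axis}.
\end{equation}

We claim that $\|\psi_q\|_{q,r}=o(\epsilon)$. Otherwise $\|\psi_q\|_{q,r}\ge c\epsilon\gg r^{1/n}$ along a subsequence. By Lemma \ref{growth}, $(x\cdot\nabla w-2w)/\|\psi_q\|_{q,r}$ then subconverges to a nonzero solution \eqref{quad}. But off the axis
\[
\nabla_z(x\cdot\nabla w-2w)=\epsilon\,(x\cdot\nabla-1)\nabla_zh=o(\epsilon)
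\]
by \eqref{hz}. So the limit is independent of $z$, a contradiction. Consequently
\begin{equation}\label{hr}
|x\cdot\nabla h-2h|\le o(1)\max\{|x|,|x|^3\}.
\end{equation}

Let $\eta=\max_{|y|=1}|h(y,0)|$. Integrating \eqref{hr} along rays in $\{z=0\}$, and then \eqref{hz} in $z$, gives $|h|\le C(1+\eta)(1+|x|)^3$. If $\eta\to\infty$ along a subsequence, then by Remark \ref{interior} $h/\eta$ subconverges off the axis to a nonzero solution of $\cL_0F=0$. It is homogeneous of degree two and independent of $z$, which is impossible. So $\eta$ is bounded. Every limit of $h$ is then of the form \eqref{quad}, and \eqref{hz} identifies it as $\hat h$.
\end{proof}

\begin{prop}\label{ric}
For unit vectors $e$, with $'=d/d\tau$,
\[
|J'e+Q^2e|\le o(1)\,\epsilon\,(|Je|+r^\alpha).
\]
\end{prop}

\begin{proof}
It suffices to argue along a sequence as in Lemma \ref{shape}. Put $\lambda=|Je|+r^\alpha$. By \eqref{control} we may assume that $\partial_ew/\lambda\to b\cdot x$. Let $R=\epsilon^{-1/4}$, and let $\chi$ be a standard cutoff function equal to one on $B_R$ and supported in $B_{2R}$.

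The derivative $J'$ is obtained from $J$ by replacing $\zeta$ with $-\zeta'$. By \eqref{vol} and \eqref{weight}, inserting $\chi$ in the integral over $M_\sigma$ changes $J'e$ by $O(\lambda e^{-cR^2})=o(\epsilon\lambda)$.

Let $\sigma\in[\tau,\tau+1]$. By Lemma \ref{shape} and Remark \ref{interior}, $M_\sigma\cap B_{2R}$ is a smooth graph over $\cC_k$. On it, with $\phi=H-\frac12x\cdot\nu$ and $A$ the second fundamental form,
\begin{equation}\label{dom}
\bigl||A|^2-\tfrac12\bigr|+|\phi|\le C\epsilon(1+|x|)^4,\qquad|\nu\cdot e|\le C\lambda(1+|x|)^2.
\end{equation}
On compact sets the graph is $|y|^2=2m(1+\epsilon\hat h+o(\epsilon))$ in $C^2$, where $\hat h|_{\cC_k}=\frac12\hat Q(z,z)-\tr\hat Q$ depends only on $z$. Hence $|A|^2=\frac12-\frac\epsilon2\hat h+o(\epsilon)$ there. Also $\phi=o(\epsilon)$ there by \eqref{hr}, since $\phi$ is a bounded multiple of $x\cdot\nabla w-2w$ at the corresponding point.

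The flow $M_\sigma$ has normal velocity $-\phi$. With $\Delta_G=\Delta-\frac12x^T\cdot\nabla$, the standard formulas are
\[
\partial_\sigma\nu=\Delta_G\nu+|A|^2\nu,\qquad\Delta_Gx=-\tfrac12x-\phi\nu,\qquad\partial_\sigma(G\,d\mathcal H^{n-1})=-\phi^2G\,d\mathcal H^{n-1}.
\]
As $\Delta_G$ is symmetric with respect to the weight $G$, they give
\[
\frac d{d\sigma}\int_{M_\sigma}\chi\,(\nu\cdot e)\,x\,G=\int_{M_\sigma}\chi\,(\nu\cdot e)\Bigl[\bigl(|A|^2-\tfrac12-\phi^2\bigr)x-2\phi\nu\Bigr]G+O(\lambda e^{-cR^2}).
\]
Integrate by parts in $\sigma$ in the formula for $J'e$, and pass to the limit using \eqref{dom}. This yields
\[
\frac{J'e}{\epsilon\lambda}\to-\frac14\int(b\cdot x)\,\hat h\,x\,d\mu=-\hat Qb,
\]
because $\int\hat h\,d\mu=0$ and $\int z_iz_j\hat h\,d\mu=4\hat Q_{ij}$. On the other hand, $Q^2e/(\epsilon\lambda)=(Q/\epsilon)(Je/\lambda)\to\hat QDb=\hat Qb$ by \eqref{moment}.
\end{proof}

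\subsection{Null Space}

\begin{proof}[Proof of Theorem \ref{exp}]
The $\lambda_j$ are locally Lipschitz in $\tau$. For almost every $\tau$ we have $\lambda_j'=e\cdot J'e$ for some unit eigenvector $e$ of $\lambda_j$. So by Proposition \ref{ric},
\begin{equation}\label{ode}
|\lambda_j'+\lambda_j^2|\le o(1)\,\epsilon\,(|\lambda_j|+r^\alpha).
\end{equation}
Below, $q$ is close to $0$ and $\tau\ge\tau_0$, where $\tau_0$ is large and independent of $q$.

\emph{Step 1: $\epsilon\le C/\tau$.} The right side of \eqref{ode} is at most $\epsilon^2/16$. Put $a=\max\{\lambda_1,r^{1/(2n)}\}$ and $b=-\lambda_k$. While $b>a$ we have $\epsilon\le2b$, so $b'\ge\frac34b^2$ and $a'\le\frac14b^2$. The inequality $b>a$ would thus persist, and $b$ would blow up in finite time. Hence $b\le a$ always. Then $\epsilon\le2a$ and $a'\le-\frac34a^2$, which proves the claim.

\emph{Step 2: the eigenvalues.} Increase $\tau_0$ and put $\gamma=\tau\lambda_j$, which is bounded by Step 1. Whenever $|\lambda_j|>r^\alpha$, \eqref{ode} reads
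\begin{equation}\label{logistic}
\tau\gamma'=\gamma\,(1-\gamma+o(1)).
\end{equation}
In this range $|\gamma|$ increases as long as $\gamma<\frac12$, whereas $\tau r^\alpha$ is small and decreasing. So once $|\lambda_j|>r^\alpha$, this remains true. A negative $\gamma$ would then be unbounded, and a positive one tends to $1$. Thus, for each $q$ and $j$,
\[
\text{either}\quad\tau\lambda_j\to1\text{ as }\tau\to\infty,\qquad\text{or}\quad|\lambda_j|\le r^\alpha\text{ for all }\tau\ge\tau_0.
\]
Let $l(q)$ be the number of indices of the first kind. For small $\eta>0$, the interval $(1-\eta,1+\eta)$ is forward invariant under \eqref{logistic} once $\tau$ is large and $q$ is close to $0$. By the continuity of $J$ in $q$, it follows that
\begin{equation}\label{top}
\tau\lambda_j=1+o(1)\quad\text{for }j\le l(0),\qquad\text{and}\qquad l(q)\ge l(0).
\end{equation}

\emph{Step 3: the eigenspaces.} Assume now that $l(q)=l(0)=l$. Let $N(\tau)$ be the sum of the eigenspaces of $\lambda_{l+1},\dots,\lambda_k$. If $\Pi$ is the spectral projection of a group of eigenvalues of $J$ at distance at least $g$ from the others, then $|\Pi'|\le Cg^{-1}|(\mathrm I-\Pi)J'\Pi|$. The gap is bounded below for $Z(\tau)$, and is at least $1/(2\tau)$ for $N(\tau)$. Since $Q^2$ preserves both spaces, Proposition \ref{ric} gives
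\[
|\Pi_{Z(\tau)}'|=o(\tau^{-2}),\qquad|\Pi_{N(\tau)}'|\le Cr^\alpha.
\]
The limit of $Z(\tau)$ is $Z_q$. Call $N^*_q$ the limit of $N(\tau)$, and put $E^*_q=Z_q\cap(N_q^*)^\perp$. Then
\[
|\Pi_{Z(\tau)}-\Pi_{Z_q}|=o(\tau^{-1}),\qquad|\Pi_{N(\tau)}-\Pi_{N_q^*}|\le Cr^\alpha.
\]
The second estimate is uniform in $q$, so $N^*_q\to N_0^*$ as $q\to0$.

\emph{Step 4: conclusion.} For a unit vector $e\in N_q^*$ we get $|Je|\le Cr^\alpha$. Hence $|\partial_eu|\le C|x-q|^{1+\alpha}$ by \eqref{control}. For a unit vector $e\in Z_q$, Step 3 and \eqref{top} give $\tau Je=\Pi_{E_q^*}e+o(1)$. By \eqref{control}, Lemma \ref{growth} with $\lambda=1/\tau$, and \eqref{moment},
\begin{equation}\label{ball}
\sup_{|x|\le r}\bigl|\Pi_{Z_q}\nabla u(q+x)-\tau^{-1}\Pi_{E_q^*}x\bigr|=o(r/\tau).
\end{equation}
These two facts show that $N_0^*=N_0$ and $l(0)=\ell(0)$, whichever $\alpha\in(\frac12,1)$ was chosen. The same holds at every nearby point of $\cS_k$. This proves (1), (2) and \eqref{grad}.

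Lemma \ref{uniform} gives $u(q+y)-u(q)=-(1+o(1))|y|^2/(2m)$. Integrating \eqref{ball} from $q+y$ to $q+y+z$, and using $|x||z|\le|y|^2+2|z|^2$, we obtain \eqref{val}. Finally, let $q+x$ be singular. Then $y=o(|x|)$ by Lemma \ref{uniform} and $\Pi_{E_q}z=o(|x|)$ by \eqref{grad}. This is \eqref{tan}.
\end{proof}

\section{\L ojasiewicz Exponent and Singular Set}\label{s4}

We now prove the theorems of the introduction. Abbreviate $Z=Z_0$, $Y=Z^\perp$, $E=E_0$ and $N=N_0$. By \eqref{val}, near $0$ we have $u\ge0$ on $E$ and $u\le0$ on $Y$. Integrating Theorem \ref{exp}(1) along $N$ then gives, for every $\alpha<1$,
\begin{equation}\label{planes}
u\ge-C|x|^{2+\alpha}\ \text{ on }E\oplus N,\qquad u\le C|x|^{2+\alpha}\ \text{ on }Y\oplus N.
\end{equation}

We shall push these two planes along the gradient of $u$, by the classical argument of \L ojasiewicz.

\begin{lem}\label{retract}
Suppose that \eqref{loj} holds on $\{u<0\}$ near $0$, with $\theta<1$. Then there is a continuous map $R^+$, defined near $0$, such that
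\[
u(R^+(x))\ge0,\qquad|R^+(x)-x|\le C\max\{-u(x),0\}^{1-\theta}.
\]
The same holds for $-u$ in place of $u$, with a map $R^-$.
\end{lem}

\begin{proof}
For $t<0$, let $R_t$ fix $\{u\ge t\}$ and move every other point along $\nabla u/|\nabla u|^2$ until it reaches $\{u=t\}$. This map is continuous. The length of a flow line between the levels $t'<t$ is at most $C\int_{t'}^t|s|^{-\theta}ds$. So the maps $R_t$ are defined on a fixed neighborhood of $0$, and converge uniformly as $t\nearrow0$ to the required map.
\end{proof}

\begin{rem}\label{brouwer}
Let $\Xi$ be continuous near the origin of a Euclidean space, with $|\Xi(v)-v|\le\frac12|v|$. Then every small $v_0$ equals $\Xi(v)$ for some $v$ with $|v|\le2|v_0|$. This is Brouwer's theorem for the map $v\mapsto v_0+v-\Xi(v)$.
\end{rem}

\subsection{Type I Singularity}

The next proposition gives the type I bound. It also rules out nearby singularities with a smaller axis.

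\begin{prop}\label{typeI}
Assume statement (3) of Theorem \ref{C} at $p=0$, and let $0\le\beta<\frac2m$. Then every point $a$ near $0$ with $u(a)\le0$ and $|\nabla u(a)|^2\le\beta|u(a)|$ belongs to $\cS_k\cap\{u=0\}$.
\end{prop}

\begin{proof}
Suppose that $a_i\to0$ are counterexamples. Fix a small $\epsilon$ and take $\delta$ from Theorem \ref{neck}. Choose $s_0$ such that $(0,0)$ has $\frac\delta2$-necks over $\cC_k$ at all scales up to $s_0$. Let $s_i$ be the infimum of the scales at which $(a_i,0)$ has a $\delta$-neck. Then $s_i\to0$.

Since $\nabla u$ points along the mean curvature vector, $u>-s^2$ inside such a neck of scale $s$ and $u<-s^2$ outside it. Hence $-s_i^2\le u(a_i)\le0$. If $s_i=0$, then $a_i$ is a critical point in $\{u=0\}$ whose tangent cylinder has a $k$-dimensional axis, so it is no counterexample. Thus $s_i>0$, and $w_i(x)=s_i^{-2}u(a_i+s_ix)$ subconverges to some $v$ with
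\begin{equation}\label{v0}
v(0)\le0,\qquad|\nabla v(0)|^2\le\beta|v(0)|.
\end{equation}

By Theorem \ref{neck}, $s^{-1}\{w_i=-s^2\}$ is close to $\cC_k$ in $B_{10n}$ for all $s\in(1,s_0/s_i]$. Taking $s=|y|/(2\sqrt m)$, we find
\begin{equation}\label{outside}
w_i<-\frac{|y|^2}{4m}\quad\text{when }|z|\le|y|\text{ and }2\sqrt m<|y|\le s_0/s_i.
\end{equation}
So the convex set $\{v\ge0\}$ lies in $\{|y|\le\max\{2\sqrt m,|z|\}\}$. Given $z\in\R^k$, the hypothesis provides $y_i$ with $w_i(y_i,z)\ge0$ and $s_i|y_i|\to0$. By \eqref{outside} the $y_i$ are bounded. Hence $\{v\ge0\}$ projects onto $\R^k$.

The recession cone $V$ of $\{v\ge0\}$ is therefore a convex cone in $\{|y|\le|z|\}$ that projects onto $\R^k$. If $(y,z)$ and $(y',-z)$ lie in $V$, then so does $(y+y',0)$, which forces $y'=-y$. Thus $V$ is a $k$-dimensional subspace.

By Theorem \ref{convex}, the sets $\{v\ge t\}$ with $t<0$ are invariant under $V$, and their cross-sections bound a convex ancient solution. The necks show that these cross-sections are compact, with diameter at most $C(1+\sqrt{-t})$. Such a solution is a shrinking sphere, by \cite[Theorem 1.1]{HS} for $m\ge2$ and by \cite{DHS} for $m=1$. So there are $c\ge0$ and $x_0$ with
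\[
v=c-\frac{\dist(x,x_0+V)^2}{2m}
\]
wherever the right side is nonpositive. Elsewhere $v>0$, since a viscosity solution of \eqref{eq} has no local minimum. Therefore $|\nabla v(0)|^2=\frac2m(c-v(0))$, and \eqref{v0} forces $c=v(0)=0$. Hence $v=-\dist(x,V)^2/(2m)$. But then $(a_i,0)$ has a $\delta$-neck at scale $s_i/2$ for large $i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(1)$\Rightarrow$(3). Choose $\alpha<1$ with $(2+\alpha)(1-\theta)>1$. By \eqref{planes} and Lemma \ref{retract},
\begin{equation}\label{move}
R^+(x)=x+o(|x|)\quad\text{on }Z.
\end{equation}
Remark \ref{brouwer}, applied to $\Pi_ZR^+|_Z$, gives (3).

(3)$\Rightarrow$(2). The upper bound is Proposition \ref{typeI}, and the value $\frac m2$ is approached along $Y$ by \eqref{hess}. The implication (2)$\Rightarrow$(1) is clear.
\end{proof}

\subsection{Morse--Bott Points}

We first show that the singular set is a manifold as soon as it covers the null space. Then we compute the curvature near such a manifold.

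\begin{lem}\label{graph}
Suppose that $\cS=\cS_k$ near $0$, and that every small $\xi\in N$ equals $\Pi_Nx$ for some $x\in\cS$ with $|x|\le C|\xi|$. Then $0$ is a Morse--Bott point.
\end{lem}

\begin{proof}
By Theorem \ref{exp}(2) and \eqref{tan}, there is a closed ball $\bar B$ about $0$ in which $\cS=\cS_k$, $\ell\ge\ell(0)$, and
\begin{equation}\label{cone}
|q'-q|\le2|\Pi_N(q'-q)|\qquad\text{for }q\in\cS'\cap\bar B,\ q'\in\cS\cap\bar B.
\end{equation}
This finishes the proof if $N=0$. In general $\cS'\cap\bar B$ is compact, because $\ell$ is lower semicontinuous.

At each $q\in(\cS\setminus\cS')\cap\bar B$, formula \eqref{tan} with $q$ in place of $0$ says that $\cS$ is tangent to a subspace of dimension less than $\dim N$. By the usual cone criterion, the set of these points is covered by countably many Lipschitz graphs of dimension less than $\dim N$. Its projection to $N$ thus has measure zero. So the compact set $\Pi_N(\cS'\cap\bar B)$ is dense in a neighborhood of $0$ in $N$, and hence contains it.

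By \eqref{cone}, near $0$ the set $\cS$ equals $\cS'$ and is a Lipschitz graph over $N$. By Theorem \ref{exp} it has the tangent space $N_q$ at each point $q$, and $N_q$ is continuous in $q$. So the graph is $C^1$.
\end{proof}

\begin{prop}\label{MB}
Let $0$ be a Morse--Bott point. Then $\cS=\cS_k$ near $0$. If $\ell(0)=0$, then $\Lambda(0)=0$. If $\ell(0)\ge1$, then $\Lambda(0)=\frac12$ and \eqref{rate} holds.
\end{prop}

\begin{proof}
Near $0$, $u$ vanishes on the critical manifold $\cS_k$. By \eqref{tan} at $q$ we have $T_q\cS_k\subset N_q$, while $\ell(q)\ge\ell(0)$. Hence $T_q\cS_k=N_q$ and $\cS_k=\cS'$.

Let $x\notin\cS_k$ tend to $0$, and let $q$ be a nearest point of $\cS_k$. Then $x=q+y+z$ with $y\perp Z_q$ and $z\in E_q$. By \eqref{tan}, $x$ is regular. With $r=|x-q|$ and $\tau=-2\log r$, \eqref{val} becomes
\begin{equation}\label{normal}
u(x)=-(1+o(1))\frac{|y|^2}{2m}+(1+o(1))\frac{|z|^2}{2\tau}.
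\end{equation}

Suppose that $u(x)<0$. Then $|z|^2/\tau$ and $|u(x)|$ are $O(|y|^2)$. For fixed $s\in(0,1)$, \eqref{normal} and the $C^{1,1}$ bound give
\[
(2s+s^2+o(1))\frac{|y|^2}{2m}=u(x)-u(x+sy)\le s|y||\nabla u(x)|+\frac K2s^2|y|^2.
\]
With $s$ small this yields $|\nabla u(x)|\ge c|y|$. Thus $|u|\le C|\nabla u|^2$ on $\{u<0\}$, and these points contribute $0$ to $\Lambda(0)$. If $\ell(0)=0$, then $z=0$ and $u(x)<0$, so $\Lambda(0)=0$.

Suppose that $u(x)>0$. Then $|y|=o(r)$, and \eqref{normal} and \eqref{grad} give
\[
u(x)\le(1+o(1))\frac{r^2}{2\tau},\qquad|\log u(x)|\ge\tau,\qquad|\nabla u(x)|\ge(1-o(1))\frac r\tau.
\]
Hence $\Lambda(0)\le\frac12$. The same holds at all nearby singular points, so compactness gives the upper bound in \eqref{rate}.

Finally let $\ell(0)\ge1$ and fix a unit vector $e\in E$. Let $x_r$ maximize $u$ on the disc $\{y+re:y\in Y,\ |y|\le r\}$. By \eqref{val}, $\Pi_Yx_r=o(r)$ and $u(x_r)=(1+o(1))r^2/(2\tau)$. So $|\log u(x_r)|=(1+o(1))\tau$. Since $\nabla_yu(x_r)=0$, \eqref{grad} gives $|\nabla u(x_r)|=(1+o(1))r/\tau$. The quotient defining $\Lambda$ therefore tends to $\frac12$ along $x_r$. As $u(x_r)$ is continuous in $r$, it takes every small positive value. This gives the lower bound in \eqref{rate}.
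\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Clearly (2) implies \eqref{loj} for every $\theta>\frac12$. In view of Proposition \ref{MB}, it remains to prove (1)$\Rightarrow$(3). By \eqref{loj}, $u=0$ on $\cS$ near $0$. Theorem \ref{C} and Proposition \ref{typeI} then give $\cS=\cS_k$ near $0$. We verify the other hypothesis of Lemma \ref{graph}.

Let $\Phi_s$ be the flow of the Lipschitz vector field $\nabla u$, so that $|\Phi_s(x)-x|\le(e^{K|s|}-1)|x|$. Fix a small $s>0$ and put
\[
T^+=\Phi_s\circ R^+\ \text{ on }E\oplus N,\qquad T^-=\Phi_{-s}\circ R^-\ \text{ on }Y\oplus N.
\]
As in \eqref{move}, \eqref{planes} gives $|T^\pm(x)-x|\le\frac1{10}|x|$ near $0$. For $(y,z,\xi_1,\xi_2)\in Y\times E\times N\times N$, let $x^+=T^+(z+\xi_1)$ and $x^-=T^-(y+\xi_2)$, and define
\[
\Xi(y,z,\xi_1,\xi_2)=\bigl(\Pi_Y(x^--x^+),\ \Pi_E(x^+-x^-),\ \Pi_Nx^+,\ \Pi_Nx^-\bigr).
\]
Remark \ref{brouwer} applies, so $\Xi$ takes the value $(0,0,\xi,\xi)$ for each small $\xi\in N$. This gives a point $x=x^+=x^-$ with $\Pi_Nx=\xi$ and $|x|\le C|\xi|$. By construction $u(\Phi_{-s}(x))\ge0\ge u(\Phi_s(x))$. Since $u$ increases strictly along nonconstant flow lines, $\nabla u(x)=0$.
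\end{proof}

\subsection{Local Maximum Points}

In this subsection $\ell(0)=0$, which by \eqref{val} is the case at a local maximum point. To reach the exponent $\frac34$ we must gain one order over \eqref{planes}.

\begin{prop}\label{even}
For every $\kappa\in(0,\frac1{100})$ we have $|u(0,z)+u(0,-z)|\le C|z|^{4-10\kappa}$ near $0$.
\end{prop}

We shall compare $\cL$ with an operator that does not depend on $z$. This is in the spirit of the comparison with product flows in \cite{SWX} and \cite{FHW}. Let $F=\nabla_zu$, so that $|F|\le C|x|^{2-\kappa/2}$ by Theorem \ref{exp}(1). Put
\[
\omega(s,z)=\sup_{B_s(0,z)\cap\cB}|F-F(0,z)|.
\]

\begin{lem}\label{lip}
There is $s_0>0$ such that for $0<s\le s_0$ and $|z|\le\min\{s_0,s^{1/2+\kappa}\}$,
\begin{gather}
\omega(s,z)\le s^{1-\kappa}(s+|z|),\label{osc}\\
|u(y,z')-u(0,z)-u(y,0)|\le Cs^{2+\kappa}\quad\text{for }(y,z')\in B_s(0,z).\label{prod}
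\end{gather}
\end{lem}

\begin{proof}
If \eqref{osc} holds at a scale $s$ for all admissible $z$, then so does \eqref{prod}. Indeed, integrating $F(y,\cdot)-F(0,\cdot)$ from $0$ to $z$ gives
\[
|u(y,z)-u(0,z)-u(y,0)|\le|z|\,s^{1-\kappa}(s+|z|)\le2s^{2+\kappa},
\]
and $|u(y,z')-u(y,z)|\le Cs^{1+(1/2+\kappa)(2-\kappa/2)}\le Cs^{2+\kappa}$.

Suppose that \eqref{osc} fails for $s_0=1/i$, for all large $i$. Let $s_i$ be the largest scale at which $\omega(s_i,z_i)\ge s_i^{1-\kappa}(s_i+|z_i|)$ for some admissible $z_i$. Since $\omega(s,z)\le C(s+|z|)^{2-\kappa/2}$, we have $s_0/s_i\ge|z_i|/s_i\to\infty$. Both estimates hold at the scales in $(s_i,s_0]$. By \eqref{prod}, $u_{(0,z_i),s_i}\to U$.

Moreover, $\omega(s,z_i)\le Cs^{1-\kappa}(s+|z_i|)$ for all $s>s_i$. For $s\le s_0$ this is \eqref{osc}, and for $s>s_0\ge|z_i|$ it follows from the bound on $F$. Hence the Jacobi fields
\[
F_i(x)=\frac{F((0,z_i)+s_ix)-F(0,z_i)}{\omega(s_i,z_i)}
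\]
satisfy $\sup_{B_R}|F_i|\le CR^{1-\kappa}(1+Rs_i/|z_i|)$ for $R>1$. By Lemma \ref{compact} they subconverge locally uniformly to a solution of sublinear growth, that is, to a constant. This contradicts $F_i(0)=0$ and $\sup_{B_1}|F_i|=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{even}]
\emph{Step 1: a product operator.} Let $\rho=|y|$. We work in the region $\mathcal R=\{0<\rho\le\rho_0,\ |z|\le\rho^{1/2+\kappa}\}$, with $\rho_0$ small. Apply Lemma \ref{lip} with $s=2\rho$, and then Remark \ref{interior}. This shows that $|\nabla u|$ is comparable to $\rho$ in $\mathcal R$, and that
\begin{equation}\label{DF}
|\nabla^jF|\le C\rho^{1-j-\kappa}|x|\qquad(j=1,2).
\end{equation}
Let $\bar u(y,z)=u(y,0)$. Integrating \eqref{DF} in $z$, and using $|F|\le C|x|^{2-\kappa}$, we get
\begin{equation}\label{diff}
|\nabla^j(u-\bar u)|\le C\rho^{1-j-\kappa}|x|^2\qquad(j=1,2).
\end{equation}

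Replacing $u$ by $\bar u$ in \eqref{L} gives an operator $\cA_0+\Delta_z$, where $\cA_0$ acts only on $y$. By \eqref{diff}, its second and first order coefficients differ from those of $\cL$ by $O(\rho^{-1-\kappa}|x|^2)$ and $O(\rho^{-2-\kappa}|x|^2)$ respectively. By \eqref{diff} at $z=0$, $\cA_0\bar u=-1+O(\rho^{1-\kappa})$.

Put $\cA=\cA_0/(-\cA_0\bar u)$. Then $\cA$ is the sum of $-\partial_t$ and an elliptic operator on the closed level sets of $\bar u$ in $\R^{m+1}$, where $t=\bar u$ and $\partial_t=|\nabla\bar u|^{-2}\nabla\bar u\cdot\nabla$. Note that $|t|$ is comparable to $\rho^2$. For a unit vector $e\in\R^k$ and $f=e\cdot F$, the equation $\cL f=0$ and \eqref{DF} yield
\begin{equation}\label{src}
|(\cA+\Delta_z)f|\le C|t|^{-1-\kappa}|x|^3\quad\text{in }\mathcal R.
\end{equation}

\emph{Step 2: a third difference.} For small $h>0$ and a function $\varphi$ on $\R^k$, let
\[
\delta_h\varphi=\varphi(2he)-\varphi(-2he)-2\varphi(he)+2\varphi(-he).
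\]
This functional annihilates quadratic polynomials. Put $L(t)=|t|^{1/4+\kappa}$ and define $t_0<0$ by $L(t_0)=4h$, so that $|t_0|\le h^2/2$. Let $\Gamma$ be the heat kernel of $\R^k$. For $t<t_0$ put
\[
\varphi(z,t)=\delta_h\bigl[\Gamma(z-\cdot\,,t_0-t)\bigr],\qquad\chi(z,t)=\chi_0(z/L(t)),
\]
where $\chi_0$ is a cutoff function equal to one on $B_1$ and supported in $B_2$. Fix $t_1<0$, independent of $h$, so close to $0$ that $t_1\le\bar u(y)<0$ and $|z|\le2L(\bar u(y))$ imply $(y,z)\in\mathcal R$. On $\{t_1\le\bar u<t_0\}$ define
\[
g(y)=\int f(y,z)\,(\chi\varphi)(z,\bar u(y))\,dz.
\]
Then
\begin{equation}\label{Ag}
\cA g=\int\chi\varphi\,(\cA+\Delta_z)f\,dz-\int f\,(\partial_t+\Delta_z)(\chi\varphi)\,dz.
\end{equation}

We have $\int|x|^3|\varphi|\,dz\le Ch^3$. For $t\ge-h^2$ this is immediate. For $t\le-h^2$ it follows from Taylor's formula, which gives $|\varphi|\le Ch^3|t|^{-(k+3)/2}e^{-c|z|^2/|t|}$. So by \eqref{src} the first integral in \eqref{Ag} is $O(h^3|t|^{-1-\kappa})$.

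Since $(\partial_t+\Delta_z)\varphi=0$, the second integrand is supported in $\{L\le|z|\le2L\}$. There $z$ is at distance at least $L/2$ from the segment $[-2he,2he]$, and $L^2/(t_0-t)\ge|t|^{2\kappa-1/2}$. Taylor's formula gives $|\varphi|+|\nabla\varphi|\le Ch^3|t|$ there. The derivatives of $\chi$ that occur are $O(|t|^{-1})$. So the second integral is $O(h^3)$.

Thus $|\cA g|\le Ch^3|t|^{-1-\kappa}$, and $|g|\le Ch^3$ on $\{\bar u=t_1\}$. The parabolic maximum principle gives $|g|\le Ch^3|t_0|^{-\kappa}\le Ch^{3-4\kappa}$. Letting $t\nearrow t_0$, we obtain $|\delta_hf(y,\cdot)|\le Ch^{3-4\kappa}$ when $\bar u(y)=t_0$. For such $y$ we have $\rho\le Ch^{2-8\kappa}$. So \eqref{osc} gives $|f(y,z)-f(0,z)|\le Ch^{3-10\kappa}$ for $|z|\le2h$. Therefore
\begin{equation}\label{third}
|\delta_hf(0,\cdot)|\le Ch^{3-10\kappa}.
\end{equation}

\emph{Step 3: summation.} Let $W(h)=u(0,he)+u(0,-he)$. Then \eqref{third} says that $|W'(2h)-2W'(h)|\le Ch^{3-10\kappa}$. Moreover $W'(h)/h\to0$ as $h\to0$. Summing the differences of $W'(h)/h$ over dyadic scales gives $|W'(h)|\le Ch^{3-10\kappa}$. All constants are independent of $e$, and one integration finishes the proof.
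\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By \cite[Theorem 2.10, Corollary 2.11 and Proposition 3.2]{G}, which hold for every $k$, statements (1) and (2) are equivalent and imply both (3) and that $p$ is a local maximum point. So they imply (5). Clearly (3) implies (4).

(4)$\Rightarrow$(2). By Theorem \ref{B}, $0$ is a Morse--Bott point. Proposition \ref{MB} gives $\ell(0)=0$ and $\cS=\cS_k$ near $0$, which is (2).

(5)$\Rightarrow$(2). We have $\ell(0)=0$, so $N=Z$. As $u\le0$ near $0$, Proposition \ref{even} gives $u(0,z)\ge-C|z|^{4-10\kappa}$. Choose $\kappa$ with $(4-10\kappa)(1-\theta)>1$. Then \eqref{move} holds, and hence so does statement (3) of Theorem \ref{C}. The points it provides are local maximum points of $u$, so they are singular. By Proposition \ref{typeI}, $\cS=\cS_k$ near $0$. Lemma \ref{graph} now shows that $\cS$ is a $C^1$ embedded $k$-manifold near $0$.
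\end{proof}

\begin{thebibliography}{CHHW}
\bibitem[AV]{AV} S. Angenent and J. J. L. Vel\'azquez, Degenerate neckpinches in mean curvature flow, J. Reine Angew. Math. 482 (1997).
\bibitem[BL]{BL} R. Bamler and Y. Lai, The PDE-ODI principle and cylindrical mean curvature flows, arXiv:2512.25050.
\bibitem[CGG]{CGG} Y.-G. Chen, Y. Giga and S. Goto, Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations, J. Differential Geom. 33 (1991).
\bibitem[CHHW]{CHHW} K. Choi, R. Haslhofer, O. Hershkovits and B. White, Ancient asymptotically cylindrical flows and applications, Invent. Math. 229 (2022).
\bibitem[CM1]{CM1} T. Colding and W. Minicozzi, Uniqueness of blowups and \L ojasiewicz inequalities, Ann. of Math. 182 (2015).
\bibitem[CM2]{CM2} T. Colding and W. Minicozzi, Differentiability of the arrival time, Comm. Pure Appl. Math. 69 (2016).
\bibitem[CM3]{CM3} T. Colding and W. Minicozzi, Regularity of the level set flow, Comm. Pure Appl. Math. 71 (2018).
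\bibitem[CM4]{CM4} T. Colding and W. Minicozzi, Arnold--Thom gradient conjecture for the arrival time, Comm. Pure Appl. Math. 72 (2019).
\bibitem[DHS]{DHS} P. Daskalopoulos, R. Hamilton and N. Sesum, Classification of compact ancient solutions to the curve shortening flow, J. Differential Geom. 84 (2010).
\bibitem[ES]{ES} L. C. Evans and J. Spruck, Motion of level sets by mean curvature I, J. Differential Geom. 33 (1991).
\bibitem[F]{F} P. Feehan, On the Morse--Bott property of analytic functions on Banach spaces with \L ojasiewicz exponent one half, Calc. Var. Partial Differential Equations 59 (2020).
\bibitem[FHW]{FHW} H. Fang, Y. Han and Z. Wang, Structure of singular sets for mean convex mean curvature flows, arXiv:2612.28123.
\bibitem[G]{G} S.-H. Guo, Singular set and curvature blow-up rate of the level set flow, arXiv:2211.11464.
\bibitem[HK]{HK} R. Haslhofer and B. Kleiner, Mean curvature flow of mean convex hypersurfaces, Comm. Pure Appl. Math. 70 (2017).
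\bibitem[HS]{HS} G. Huisken and C. Sinestrari, Convex ancient solutions of the mean curvature flow, J. Differential Geom. 101 (2015).
\bibitem[SWX]{SWX} A. Sun, Z. Wang and J. Xue, Regularity of cylindrical singular sets of mean curvature flow, arXiv:2509.01707.
\bibitem[SX]{SX} A. Sun and J. Xue, Generic mean curvature flows with cylindrical singularities, arXiv:2210.00419.
\bibitem[Sz]{Sz} G. Sz\'ekelyhidi, Nondegenerate neck pinches along the mean curvature flow, arXiv:2603.11022.
\bibitem[W1]{W1} B. White, The nature of singularities in mean curvature flow of mean-convex sets, J. Amer. Math. Soc. 16 (2003).
\bibitem[W2]{W2} B. White, Subsequent singularities in mean-convex mean curvature flow, Calc. Var. Partial Differential Equations 54 (2015).
\end{thebibliography}
\end{document}
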